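# A logarithmic proof of well-posedness for quadratic backward stochastic Volterra integral equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Sun and Yong proved that a scalar backward stochastic Volterra integral equation with a bounded free term and a generator of quadratic growth has a unique solution in $L^\infty\times\mathrm{BMO}$. We give a short proof that assumes no theory of backward equations, no change of measure and no theorem on BMO martingales. One inequality, obtained by applying Itô's formula to $\log(\varepsilon+U)$, gives both the comparison principle and the strong convergence of Lipschitz approximations. An appendix derives their comparison, continuity and Type-II theorems from the same inequality.

## 1. Introduction

Let $W$ be a $d$-dimensional Brownian motion with augmented natural filtration $(\mathcal F_s)_{s\le T}$, and write $\mathbb E_\tau=\mathbb E[\,\cdot\mid\mathcal F_\tau]$. Consider the equation
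$$
Y(t)=\psi(t)+\int_t^T g(t,s,Y(s),Z(t,s))\,ds-\int_t^T Z(t,s)\,dW_s . \tag{1}
$$
The real random field $g(t,s,y,z)$ is defined for $0\le t\le s\le T$, $y\in\mathbb R$, $z\in\mathbb R^d$. It is jointly measurable, progressive in $s$ for each $(t,y,z)$, and for some $L>0$ it satisfies
$$
\begin{gathered}
|g(t,s,0,0)|\le L,\\
|g(t,s,y,z)-g(t,s,y',z')|\le L|y-y'|+L(1+|z|+|z'|)|z-z'| .
\end{gathered}\tag{2}
$$

**Theorem 1** ([WSY, Theorem 3.5]). *Let $\psi$ be bounded and $\mathcal B[0,T]\otimes\mathcal F_T$-measurable. Up to null sets, there is exactly one pair $(Y,Z)$ such that $Y$ is bounded and progressive, $Z$ is jointly measurable with $Z(t,\cdot)$ progressive, (1) holds a.s. for a.e. $t$, and*
$$
\operatorname*{ess\,sup}_{t\in[0,T]}\ \sup_{t\le\tau\le T}\Big\|\mathbb E_\tau\int_\tau^T|Z(t,s)|^2ds\Big\|_\infty<\infty, \tag{3}
$$
*where $\tau$ ranges over stopping times.*

Hypothesis (A2) of [WSY] implies (2), and $d=1$ there. So this is their theorem at full strength.

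### Previous proofs

The known arguments have two layers.

The first layer is existence and comparison for quadratic backward stochastic differential equations (BSDEs). Existence for these is a special case of Theorem 1, and it contains the main analytic difficulty, which is the strong convergence of the $Z$-components of approximate solutions.

- Kobylanski [Ko] obtains this convergence by extracting a weak limit and then using an exponential test function.
- Tevzadze [Te] solves the problem for small data, then splits the terminal value and changes measure, under extra smoothness of the generator.
- Briand and Elie [BE] use Malliavin calculus and BMO estimates.
- Barrieu and El Karoui [BK] use a stability theory for quadratic semimartingales.

Comparison is a separate argument, normally based on Girsanov's theorem and Kazamaki's theory of BMO martingales [Ka]; see [Zh, Chapter 7].

The second layer passes from BSDEs to (1). Wang, Sun and Yong quote the first layer. They construct an invariant ball in $L^\infty\times\mathrm{BMO}$ and prove contraction on a short interval, using the equivalence of BMO norms under changes of measure. They then derive a global bound and join the intervals by solving stochastic Fredholm equations. Fan, Wang and Yong [FWY, Section 3], working with systems, remove the Fredholm equations by an equivalent weighted norm. They still use quadratic BSDE theory, an invariant set, changes of measure and the BMO energy inequality. The simplest earlier route to Theorem 1 that we know is their weighted norm combined with the first layer.

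### What is new

The theorem is not new; the proof is. Sections 2–4 prove **both** layers using only basic Itô calculus, martingale representation and Banach's fixed point theorem.

The main point is that the logarithmic estimate in Lemma 3 replaces both hard parts of the first layer. It gives comparison without a change of measure. It also shows directly that monotone approximations are Cauchy, without weak compactness. We have not seen this argument for strong convergence in the literature. The second layer is then one contraction, in $Y$ alone, on the whole space of bounded progressive processes.

The logarithmic test function is borrowed from Moser's proof of Harnack's inequality [Mo]. Its use in Lemma 4 is close to the Jensen argument in [Ka, Theorem 2.3]. Lemma 2 and monotone approximation are standard [Ko, Zh]. Step 1 of Proposition 5 is the usual proof of the Pardoux–Peng theorem [PP], and the idea of a weighted norm is as in [FWY]. We include proofs of all these steps.

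## 2. The logarithmic estimate and comparison

In Sections 2 and 3, $W$ may be a Brownian motion for any complete filtration. The initial time $0$ may be replaced by any $t<T$. Let $\mathcal H$ be the Hilbert space of progressive $\mathbb R^d$-valued processes with $\mathbb E\int_0^T|Z_s|^2ds<\infty$.

For $K\ge1$, a *$K$-driver* is a real field $f(s,z)$, progressive for each $z$, with
$$
|f(s,0)|\le K,\qquad |f(s,z)-f(s,z')|\le K(1+|z|+|z'|)|z-z'| .
$$
In particular,
$$
|f(s,z)|\le K(1+|z|)^2\le 2K(1+|z|^2). \tag{4}
$$
For bounded $\mathcal F_T$-measurable $\xi$, a *solution of* $\mathrm{BSDE}(\xi,f)$ is a bounded continuous adapted process $Y$, together with $Z\in\mathcal H$, such that
$$
dY_s=-f(s,Z_s)\,ds+Z_s\,dW_s,\qquad Y_T=\xi .
$$
We often omit the time argument.

**Lemma 2.** *If $f$ is a $K$-driver and $(Y,Z)$ is a solution with $|Y|\le M$, then $\mathbb E_\tau\int_\tau^T|Z|^2ds\le C(K,M,T)$ for every stopping time $\tau\le T$.*

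*Proof.* Put $\lambda=4K+2$. By Itô's formula and (4), the drift of $e^{\lambda Y}$ is
$$
\lambda e^{\lambda Y}\big(\tfrac\lambda2|Z|^2-f(Z)\big)\ \ge\ \lambda e^{-\lambda M}|Z|^2-2K\lambda e^{\lambda M}.
$$
Integrating over $[\tau,T]$ and conditioning gives the claim with $C=e^{2\lambda M}(1+2KT)$. ∎

Given two such solutions $(Y,Z)$ and $(Y',Z')$, possibly with different data, put
$$\theta=K(1+|Z|+|Z'|).$$
Then $|Z-Z'|\le\theta$, and $|f(Z)-f(Z')|\le\theta|Z-Z'|$ for every $K$-driver $f$. By Lemma 2 there is $B=B(K,M,T)$ with
$$
\mathbb E_\tau\int_\tau^T\theta^2ds\le B\quad\text{for all stopping times }\tau\le T. \tag{5}
$$

**Lemma 3 (logarithmic estimate).** *Let $\theta\ge0$ satisfy (5), and let $\sigma\le\tau\le T$ be stopping times. Suppose that on $[\sigma,\tau]$*
$$
U\ge0,\qquad dU=b\,ds+V\,dW,\qquad b\le\theta|V|,
$$
*where $V\in\mathcal H$. Then for every $\varepsilon>0$,*
$$
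\mathbb E_\sigma\Big[\log\Big(1+\frac{U_\tau}\varepsilon\Big)+\frac14\int_\sigma^\tau\frac{|V|^2}{(\varepsilon+U)^2}\,ds\Big]\le\log\Big(1+\frac{U_\sigma}\varepsilon\Big)+B .
$$

*Proof.* Put $H=V/(\varepsilon+U)$ on $[\sigma,\tau]$. The martingale part of $\log(1+U/\varepsilon)$ is $\int H\,dW$, which is square integrable. The drift is
$$
\frac b{\varepsilon+U}-\frac12|H|^2\ \le\ \theta|H|-\frac12|H|^2\ \le\ \theta^2-\frac14|H|^2 .
$$
Integrate over $[\sigma,\tau]$, condition on $\mathcal F_\sigma$, and use (5). ∎

**Lemma 4 (comparison).** *Let $(Y,Z)$ and $(Y',Z')$ solve $\mathrm{BSDE}(\xi,f)$ and $\mathrm{BSDE}(\xi',f')$, where $f,f'$ are $K$-drivers. Suppose that $\xi\le\xi'$ and that $f(s,\cdot)\le f'(s,\cdot)+a(s)$ almost everywhere, with $a$ bounded and deterministic. Then*
$$
Y_s\le Y'_s+\int_s^Ta(r)\,dr .
$$

*Proof.* Put $D_s=Y_s-Y'_s-\int_s^Ta(r)\,dr$ and $m=\|\sup_sD_s^+\|_\infty$. The process $U=m-D$ is nonnegative, and $U_T\ge m$. Its martingale integrand is $V=Z'-Z$, and its drift is
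$$
f(Z)-f'(Z')-a\ \le\ f(Z)-f(Z')\ \le\ \theta|V| .
$$
Lemma 3 on $[s,T]$ gives $\varepsilon+m\le e^B(\varepsilon+U_s)$. Letting $\varepsilon\downarrow0$ gives $D_s\le(1-e^{-B})m$ for every $s$. Hence $m\le(1-e^{-B})m$, so $m=0$. ∎

In particular, solutions are unique, since $Y$ determines its martingale part. The constants $\pm\|\xi\|_\infty$, with $Z=0$, are solutions for the $K$-driver $f-f(\cdot,0)$. Comparison with them gives
$$
|Y_s|\le\|\xi\|_\infty+\int_s^Ta(r)\,dr\qquad\text{if }|f(\cdot,0)|\le a . \tag{6}
$$

## 3. Existence for BSDEs

Assume now the *representation property*: every $\zeta\in L^2(\mathcal F_T)$ equals $\mathbb E_0\zeta+\int_0^TZ\,dW$ for some $Z\in\mathcal H$.

**Proposition 5.** *For every bounded $\xi$ and every $K$-driver $f$, $\mathrm{BSDE}(\xi,f)$ has a solution.*

*Proof.* Fix $\xi$, and call a driver *solvable* if its equation has a solution.

**Step 1. Bounded Lipschitz drivers are solvable.** Let $c$ be the Lipschitz constant in $z$. Given $z\in\mathcal H$, the representation of $\xi+\int_0^Tf(s,z_s)ds$ yields a bounded $Y$ and $Z\in\mathcal H$ with $dY=-f(z)ds+Z\,dW$ and $Y_T=\xi$. For the differences arising from two inputs, Itô's formula for $e^{\beta s}|\delta Y|^2$ gives
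$$
\mathbb E\int_0^Te^{\beta s}\big(\beta|\delta Y|^2+|\delta Z|^2\big)ds\le\mathbb E\int_0^Te^{\beta s}\,2c|\delta Y||\delta z|\,ds .
$$
Take $\beta=2c^2$, so that $2c|\delta Y||\delta z|\le\beta|\delta Y|^2+\frac12|\delta z|^2$. Then $z\mapsto Z$ is a contraction for an equivalent norm on $\mathcal H$. Its fixed point gives a solution.

**Step 2. A monotone pointwise limit $f$ of solvable $K$-drivers $f_n$ is solvable.** Let $(Y^n,Z^n)$ be the solutions. By Lemma 4 and (6), the sequence $Y^n$ is monotone and bounded by $\|\xi\|_\infty+KT$. Thus $Y^n_0$ converges in $L^1$, and one constant $B$ serves in (5) for all pairs.

Fix $\varepsilon\in(0,1)$. For all large $m,n$ we have $\mathbb E|Y^m_0-Y^n_0|\le\varepsilon$. Label the indices so that $f_m\ge f_n$, and put
$$U=Y^m-Y^n\ge0,\qquad V=Z^m-Z^n .$$
The drift of $U$ is
$$
f_n(Z^n)-f_m(Z^m)\ \le\ f_m(Z^n)-f_m(Z^m)\ \le\ \theta|V| .
$$
Let $\tau=\inf\{s:U_s\ge\sqrt\varepsilon\}\wedge T$. Before $\tau$ we have $(\varepsilon+U)^2\le4\varepsilon$. Also $\mathbb E\log(1+U_0/\varepsilon)\le\mathbb EU_0/\varepsilon\le1$. So Lemma 3 on $[0,\tau]$ gives
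$$
\mathbb P(\tau<T)\log(1+\varepsilon^{-1/2})+\frac1{16\varepsilon}\,\mathbb E\int_0^\tau|V|^2ds\le1+B .
$$
Since $|V|\le\theta$, (5) gives $\mathbb E\int_\tau^T|V|^2ds\le B\,\mathbb P(\tau<T)$. Therefore
$$
\mathbb E\int_0^T|Z^m-Z^n|^2ds\le(1+B)\Big(16\varepsilon+\frac B{\log(1+\varepsilon^{-1/2})}\Big).
$$
The right side tends to $0$ with $\varepsilon$, so $Z^n$ converges in $\mathcal H$ to some $Z$.

Next,
$$
|f_n(Z^n)-f(Z)|\le K(1+|Z^n|+|Z|)|Z^n-Z|+|f_n(Z)-f(Z)| .
$$
Both terms tend to $0$ in $L^1(ds\otimes\mathbb P)$, the first by Cauchy–Schwarz and the second by (4) and dominated convergence. By Doob's inequality,
$$Y^n=Y^n_0-\int_0^\cdot f_n(Z^n)\,ds+\int_0^\cdot Z^n\,dW$$
converges uniformly in probability. Its limit $Y$ is bounded, and $(Y,Z)$ solves $\mathrm{BSDE}(\xi,f)$.

**Step 3. Truncation.** Let $\chi_n(z)=(1-|z|/n)^+$ for integers $n\ge1$, let $\chi_\infty=1$, and put
$$
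f_{m,n}=\chi_mf^+-\chi_nf^-,\qquad 1\le m,n\le\infty .
$$
These are $3K$-drivers. Indeed, let $|z|\le|z'|$. Then $|\chi_n(z)-\chi_n(z')|\le2|z-z'|/(1+|z|)$, because the left side vanishes unless $|z|<n$. Hence, by (4),
$$
|f_{m,n}(z)-f_{m,n}(z')|\le|f(z)-f(z')|+2K(1+|z|)|z-z'| .
$$
For finite $m,n$, the driver $f_{m,n}$ vanishes outside a ball. It is therefore bounded and Lipschitz, and solvable by Step 1. Now apply Step 2 twice, first to $f_{m,n}\downarrow f_{m,\infty}$ and then to $f_{m,\infty}\uparrow f$. ∎

## 4. Proof of Theorem 1

Let $\mathcal X$ be the Banach space of bounded progressive real processes, modulo $dt\otimes\mathbb P$-null sets, with norm
$$\|y\|=\operatorname*{ess\,sup}_{t,\omega}\,e^{2Lt}|y(t)| .$$
For $y\in\mathcal X$ and each $t$,
$$
f^y_t(s,z)=\mathbf 1_{\{s\ge t\}}\,g(t,s,y(s),z)
$$
is a $K$-driver with $K=1+L+L\|y\|_\infty$. Let $(\eta^y(t,\cdot),Z^y(t,\cdot))$ solve $\mathrm{BSDE}(\psi(t),f^y_t)$, and define
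$$
(\Gamma y)(t)=\eta^y(t,t).
$$
We check at the end that versions exist for which $Z^y$ is jointly measurable and $\Gamma y$ is progressive. By (6), $\eta^y$ is bounded uniformly in $t$. So $\Gamma y\in\mathcal X$, and $Z^y$ satisfies (3) by Lemma 2.

**Existence.** By (2), $|f^y_t(s,z)-f^{y'}_t(s,z)|\le Le^{-2Ls}\|y-y'\|$. Lemma 4 gives
$$
|\Gamma y(t)-\Gamma y'(t)|\le\|y-y'\|\int_t^TLe^{-2Ls}ds\le\tfrac12e^{-2Lt}\|y-y'\| .
$$
Thus $\Gamma$ is a contraction of $\mathcal X$. If $Y$ is its fixed point, then $(Y,Z^Y)$ solves (1).

**Uniqueness.** Let $(Y,Z)$ be any solution as in Theorem 1. For a.e. $t$, the process
$$
\eta_s=Y(t)-\int_t^sf^Y_t(r,Z(t,r))\,dr+\int_t^sZ(t,r)\,dW_r,\qquad t\le s\le T,
$$
ends at $\psi(t)$. Hence $\eta_s=\mathbb E_s\big[\psi(t)+\int_s^Tf^Y_t(r,Z(t,r))dr\big]$, which is bounded by (3) and (4). Lemma 4 on $[t,T]$ gives $\eta=\eta^Y(t,\cdot)$ and $Z(t,\cdot)=Z^Y(t,\cdot)$. So $Y$ is the fixed point of $\Gamma$, and $Z=Z^Y$.

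**Measurability in $t$.** We treat $t$ as a random variable known at time $0$. Equip $\hat\Omega=[0,T]\times\Omega$ with the probability $T^{-1}dt\otimes\mathbb P$ and the completed filtration $\mathcal B[0,T]\otimes\mathcal F_s$. Then $W$ is still a Brownian motion. We need three routine facts (compare [SY]).

(a) *The representation property holds on $\hat\Omega$.* It holds for products $h(t)\zeta(\omega)$. It extends to all of $L^2$ by density and the Itô isometry.

(b) *Integrals on $\hat\Omega$ can be computed for each $t$ separately.* Let $X(t,s)$ be jointly measurable and square integrable, with $X(t,\cdot)$ progressive. Expand $X(t,\cdot)=\sum_kh_k(t)e_k$ in an orthonormal basis of the separable space $\mathcal H(\Omega)$. The $h_k$ are measurable by Fubini's theorem. The series converges in $\mathcal H(\hat\Omega)$ and, for a.e. $t$, in $\mathcal H(\Omega)$. So $X\in\mathcal H(\hat\Omega)$, and its integral $\sum_kh_k\int e_k\,dW$ has section $\int X(t,\cdot)\,dW$ for a.e. $t$. Every element of $\mathcal H(\hat\Omega)$ arises in this way, by approximation with simple processes.

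(c) *A continuous adapted process $\eta$ on $\hat\Omega$ has a version with progressive diagonal.* It is the limit of its left-endpoint step approximations in $s$, so it has a $\mathcal B[0,T]\otimes\mathrm{Prog}$-measurable version. For this version, $t\mapsto\eta(t,t)$ is progressive.

By (b) for rational $z$, and continuity in $z$, the field $f^y$ is a $K$-driver on $\hat\Omega$ after a change on a null set. By (a) and Proposition 5, the single equation $\mathrm{BSDE}(\psi,f^y)$ has a solution on $\hat\Omega$. By (b), its sections solve $\mathrm{BSDE}(\psi(t),f^y_t)$ for a.e. $t$. With (c), this gives the required versions. ∎

## Appendix. The other theorems of Wang, Sun and Yong

Nothing below is needed for Theorem 1.

### A.1. Comparison and continuity

**Corollary 6** ([WSY, Theorem 5.1]). *Let $g^1\le\bar g\le g^2$ satisfy the hypotheses of Theorem 1, with $\bar g$ nondecreasing in $y$. Let $\psi^1\le\psi^2$ be bounded. Then the solutions for $(\psi^i,g^i)$ satisfy $Y^1\le Y^2$ a.e.*

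*Proof.* Let $\bar\Gamma$ be the contraction associated with $(\psi^1,\bar g)$. By Lemma 4 it preserves order, $Y^1\le\bar\Gamma Y^1$, and $\bar\Gamma Y^2\le Y^2$. Iterating shows that its fixed point lies between $Y^1$ and $Y^2$. ∎

**Corollary 7** ([WSY, Theorem 3.9]). *In Theorem 1, suppose also that for some modulus of continuity $\rho$,*
$$
\begin{gathered}
|\psi(t)-\psi(t')|\le\rho(|t-t'|),\\
|g(t,s,y,z)-g(t',s,y,z)|\le\rho(|t-t'|)(1+|y|+|z|^2).
\end{gathered}
$$
*Then $Y$ has a continuous version.*

*Proof.* For every $t$, let $\eta(t,\cdot)$ solve the BSDE on $[0,T]$ with terminal value $\psi(t)$ and driver $g(t\wedge s,s,Y(s),z)$. By uniqueness on $[t,T]$, $Y(t)=\eta(t,t)$ a.e. Enlarge $K$ so that $K^2\ge1+\|Y\|_\infty$.

Fix $t,t'$ and $\varepsilon>\rho(|t-t'|)$. Put $D=\eta(t,\cdot)-\eta(t',\cdot)$, $m=\|\sup_sD_s^+\|_\infty$ and $U=m-D$. Then $\varepsilon+U_T\ge m$. The drift of $U$ is at most $\theta|V|+\varepsilon\theta^2$, where $V$ is its martingale integrand.

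The extra term adds at most $\theta^2$ to the drift in the proof of Lemma 3, so that lemma holds with $2B$ in place of $B$. It gives $m\le e^{2B}(\varepsilon+m-D_s)$ for all $s$, and hence $m\le e^{2B}\varepsilon$. By symmetry,
$$
\sup_s|\eta(t,s)-\eta(t',s)|\le e^{2B}\rho(|t-t'|)\quad\text{a.s.}
$$
Extending from rational $t$ gives a jointly continuous version of $\eta$, whose diagonal is continuous. ∎

For continuous versions, the inequality in Corollary 6 holds a.s. for all $t$ simultaneously.

### A.2. Type-II equations

**Theorem 8** ([WSY, Theorem 4.1]). *Let $g(t,s,y,z,v)$ satisfy the hypotheses of Theorem 1 uniformly in $v\in\mathbb R^d$, and be $L$-Lipschitz in $v$. Replace the generator in (1) by $g(t,s,Y(s),Z(t,s),Z(s,t))$. The resulting equation has exactly one solution with $Y\in\mathcal X$, with $Z$ square integrable on $[0,T]^2\times\Omega$ and satisfying (3), and with*
$$Y(s)=\mathbb EY(s)+\int_0^sZ(s,t)\,dW_t\quad\text{for a.e. }s .$$

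The proof in [WSY] passes between conditional expectations under two measures by citing the equivalence of BMO norms. That equivalence compares only essential suprema. We use instead the following consequence of Lemma 3, proved by the good-$\lambda$ method of Burkholder and Gundy [BG].

**Lemma 9.** *Let $\theta\ge0$ satisfy (5). Let $D$ be bounded above, with $dD=b\,ds+V\,dW$, $V\in\mathcal H$ and $b\ge-\theta|V|$. There is $p\ge2$, depending only on $B$, such that $D^*=\sup_sD_s^+$ satisfies $\|D^*\|_p\le4\|D_T^+\|_p$.*

*Proof.* Choose $\delta\in(0,1)$ with $\log(1+\frac1{2\delta})\ge2(B+\log2)$. For $\lambda>0$ put
$$
\sigma=\inf\{s:D_s\ge\lambda\}\wedge T,\qquad\tau=\inf\{s\ge\sigma:D_s\ge D_\sigma+\delta\lambda\}\wedge T .
$$
Lemma 3 with $U=D_\sigma+\delta\lambda-D$ and $\varepsilon=\delta\lambda$ gives $\mathbb P(U_\tau\le\lambda/2\mid\mathcal F_\sigma)\ge\frac12$.

The event $\{D^*\ge\lambda\}=\{D_\sigma\ge\lambda\}$ belongs to $\mathcal F_\sigma$. On it, $U_\tau\le\lambda/2$ implies that $D^*\ge(1+\delta)\lambda$ or $D_T\ge\lambda/2$. Hence
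$$
\tfrac12\mathbb P(D^*\ge\lambda)\le\mathbb P(D^*\ge(1+\delta)\lambda)+\mathbb P(D_T\ge\lambda/2).
$$
Choose $p$ with $(1+\delta)^p\ge4$ and integrate against $p\lambda^{p-1}d\lambda$. Since $D^*$ is bounded, this gives $\mathbb E(D^*)^p\le2^{p+2}\,\mathbb E(D_T^+)^p$. ∎

We also use the Burkholder–Davis–Gundy inequality in Hilbert space [MR], combined with Doob's inequality. For $p\ge2$ and a continuous Hilbert-valued martingale $M$ with $M_0=0$, it states that $\|\langle M\rangle_T^{1/2}\|_p\le C_p\|M_T\|_p$, where $C_p$ depends only on $p$.

*Proof of Theorem 8.* For $y\in\mathcal X$, facts (a) and (b) give a jointly measurable $\hat y$ with
$$y(s)=\mathbb Ey(s)+\int_0^s\hat y(s,t)\,dW_t,\qquad \hat y(s,t)=0\ \text{ for }t>s .$$
Define $\Gamma$ as in Section 4, using
$$f^y_t(s,z)=\mathbf 1_{\{s\ge t\}}\,g(t,s,y(s),z,\hat y(s,t)).$$
This is a $K$-driver because $\hat y(\cdot,t)$ is $\mathcal F_t$-measurable. As in Section 4, solutions correspond exactly to fixed points of $\Gamma$.

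For $A\ge1+\|\psi\|_\infty$, let
$$\mathcal X_A=\{y\in\mathcal X:1+|y(s)|\le Ae^{L(T-s)}\text{ a.e.}\}.$$
If $y\in\mathcal X_A$, then (6) gives $1+|\eta^y(t,s)|\le Ae^{L(T-s)}$. So $\Gamma$ preserves $\mathcal X_A$, and the constants $B$ and $p$ can be fixed on this set. For $\beta>0$ put
$$
N(u)=\Big(\int_0^Te^{2\beta s}|u(s)|^2ds\Big)^{1/2},\qquad\|u\|_*=\|N(u)\|_{L^p(\Omega)} .
$$
The set $\mathcal X_A$ is complete for $\|\cdot\|_*$. By Cauchy–Schwarz,
$$
e^{\beta t}\int_t^T|u(s)|\,ds\le\beta^{-1/2}N(u). \tag{7}
$$

Let $y,y'\in\mathcal X_A$ and $u=y-y'$. For a.e. $t$, Lemma 9 applies on $[t,T]$ to each of the adapted processes
$$
D_s=\pm\big(\eta^y(t,s)-\eta^{y'}(t,s)\big)+L\int_t^s|u(r)|\,dr-L\int_s^T|\hat u(r,t)|\,dr .
$$
Put $R(t)=L\int_t^T|\hat u(r,t)|dr$ and $S=(|\Gamma y-\Gamma y'|-R)^+$. Lemma 9 and (7) give
$$e^{\beta t}\|S(t)\|_p\le8L\beta^{-1/2}\|u\|_* .$$
By Minkowski's inequality in $L^{p/2}$, $\|S\|_*\le8L\sqrt T\,\beta^{-1/2}\|u\|_*$.

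Again by (7),
$$N(R)^2\le L^2\beta^{-1}\int_0^TN(\hat u(\cdot,t))^2dt .$$
The last integral is the quadratic variation of the martingale $t\mapsto\mathbb E_tu-\mathbb Eu$, with values in $L^2(e^{2\beta s}ds)$. Hence $\|R\|_*\le2LC_p\beta^{-1/2}\|u\|_*$.

Since $|\Gamma y-\Gamma y'|\le R+S$, the map $\Gamma$ is a contraction of $\mathcal X_A$ for large $\beta$. This proves existence. Any two bounded fixed points lie in a common $\mathcal X_A$, which proves uniqueness. ∎
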